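\documentclass[letterpaper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZf}[1]{\ZZ[\frac{1}{#1}]}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Sp}{Sp}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
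\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{The Brauer groups of the moduli stacks of smooth\\ pointed curves over regular bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We extend the computation by Antieau and Meier of the Brauer group of $\M_{1,1}$ to elliptic curves with any number of marked points, over every regular noetherian domain. New $2$-torsion appears, of rank $\binom n2-1$ on $\M_{1,n}$ for $n\geq 3$. More generally, we compute the Brauer group of $\M_{g,n}$ for all $g\geq1$ over every regular noetherian scheme flat over $\ZZ$, and its $\ell$-primary part over every quasi-compact and quasi-separated connected $\ZZf{\ell}$-scheme. The proofs use abelian cycles of Dehn twists, Hasse--Witt invariants of trace forms, and residues at totally degenerate stable curves.

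\paragraph{Mathematics Subject Classification 2020.}
Primary: 14F22, 14H10, 14H52. Secondary: 57K20.
\end{abstract}

\tableofcontents

\section{Introduction}

Antieau and Meier \cite[Theorem 1.1]{AM} computed the Brauer group of the moduli stack $\M_{1,1}$ of elliptic curves over $\ZZ$, $\ZZf2$ and $\QQ$, and over finite and algebraically closed fields of characteristic not $2$. Later work enlarged the list of bases. Shin \cite{Shin} treated finite and algebraically closed fields of characteristic $2$, Di Lorenzo--Pirisi \cite{DP2} all fields, and Achenjang \cite{Ach}, extending \cite{Meier}, all regular noetherian $\ZZf2$-schemes.

Less is known about the other stacks $\M_{g,n}$ of smooth pointed curves. Di Lorenzo--Pirisi \cite{DP1,DP3} computed the Brauer groups of $\M_2$ and $\M_3$ over fields of characteristic not $2$, away from the characteristic. For $g\geq4$ the Brauer group over $\CC$ vanishes for topological reasons; see \cite[Theorem 4.1]{FP}. For the compactifications $\Mbar_{g,n}$ there are results of Inchiostro \cite{Inc} and Bartling--Ito \cite{BI}.

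The Picard group suggests part of the answer. Throughout, $g\geq1$ and $2g-2+n>0$. Define $d=d_g$ and $r=r_{g,n}$ by the following table.
\[
\begin{array}{c|cccccc}
(g,n)&(1,1)&(1,2)&g=1,\ n\geq3&g=2&g=3&g\geq4\\ \hline
d&12&12&12&10&1&1\\
r&0&1&\binom n2-1&1&1&0
\end{array}
\]
For $g\leq2$, the $d$th power of the Hodge line bundle $\lambda$ has a trivialization $\Delta$ on $\M_{g,n}$, the discriminant. It is defined over $\ZZ$ and vanishes to order one along the divisor of irreducible nodal curves; see \cite[Section 4]{FV}. It defines a $\mu_d$-torsor, and hence a cyclic algebra $(\chi,\Delta)$ on $\M_{g,n,S}$ for each $\chi\in\H^1(S,\ZZ/d)$. We will construct in addition an explicit subgroup
\[
Q_{g,n}\cong(\ZZ/2)^{r}\qquad\text{of}\qquad\Br(\M_{g,n,\ZZf2}).
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $S$ be a connected regular noetherian scheme whose function field has characteristic $0$. Then $(\beta,\chi,q)\mapsto\beta+(\chi,\Delta)+q$ induces an isomorphism
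\[
\Br'(\M_{g,n,S})\cong\Br'(S)\oplus\H^1(S,\ZZ/d)\oplus
\begin{cases}Q_{g,n}&\text{if $2$ is invertible on $S$,}\\0&\text{otherwise.}\end{cases}
\]
\end{theorem}

No prime needs to be invertible on $S$, and there is no restriction on its ramification over $\ZZ$ or on its residue fields. At primes which are invertible, regularity is unnecessary as well.

\begin{theorem}\label{thm:tame}
Let $S$ be a connected, quasi-compact and quasi-separated scheme, and let $\ell$ be a prime invertible on $S$. The same map induces an isomorphism of $\ell$-primary parts
\[
{}_\ell\!\Br'(\M_{g,n,S})\cong{}_\ell\!\Br'(S)\oplus{}_\ell\H^1(S,\ZZ/d)\oplus{}_\ell Q_{g,n}.
\]
\end{theorem}

Both theorems also hold with $\Br$ in place of the cohomological Brauer group $\Br'$ (Remark~\ref{rem:azumaya}). In characteristic $p$ the $p$-primary part has a different shape.

\begin{theorem}\label{thm:charp}
Let $R$ be a regular noetherian domain of characteristic $p>0$, let $\kappa=\max(|R|,\aleph_0)$, and let $n\geq2$. Then
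\[
{}_p\!\Br(\M_{1,n,R})\cong
\begin{cases}
(\QQ_2/\ZZ_2)^{\oplus\kappa}\oplus(\ZZ/2)^{\oplus\kappa}&\text{if $p=n=2$,}\\
(\QQ_p/\ZZ_p)^{\oplus\kappa}&\text{otherwise.}
\end{cases}
\]
\end{theorem}

Together the three theorems determine $\Br(\M_{1,n,R})$ for all $n\geq2$ and every regular noetherian domain $R$. In particular, each of the five statements of \cite[Theorem 1.1]{AM} has a counterpart with marked points.

\begin{corollary}
Let $n\geq2$ and $r=r_{1,n}$. Then $\Br(\M_{1,n,R})$ is isomorphic to
\begin{enumerate}
\item[\rm(1)] $(\ZZ/2)^r$ if $R$ is an algebraically closed field of characteristic $0$, and $(\ZZ/2)^r\oplus(\QQ_p/\ZZ_p)^{\oplus|R|}$ if it is one of characteristic $p>2$,
\item[\rm(2)] $(\ZZ/12)[\frac1p]\oplus(\ZZ/2)^r\oplus(\QQ_p/\ZZ_p)^{\oplus\aleph_0}$ if $R$ is a finite field of characteristic $p>2$,
\item[\rm(3)] $\Br(\QQ)\oplus\H^1(\QQ,\ZZ/12)\oplus(\ZZ/2)^r$ if $R=\QQ$,
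\item[\rm(4)] $\Br(\ZZf2)\oplus\ZZ/2\oplus\ZZ/4\oplus(\ZZ/2)^r$ if $R=\ZZf2$, and
\item[\rm(5)] $\Br(R)\oplus\Hom(\mathrm{Cl}^+(R),\ZZ/12)$ if $R$ is the ring of integers of a number field, where $\mathrm{Cl}^+$ is the narrow class group.
\end{enumerate}
\end{corollary}

We do not determine the $p$-primary torsion in characteristic $p$ when $g\geq2$. For $g=2$ we show that it is very large (Remark~\ref{rem:genus2}), so the hypothesis on the function field in Theorem~\ref{thm:main} cannot be dropped for $g\leq2$.

The proof begins over $\CC$, where the Brauer group is dual to the torsion in the second homology of the pure mapping class group $\Gamma_{g,n}$. We show that this torsion subgroup is $(\ZZ/2)^r$ and is generated by the tori spanned by two commuting Dehn twists. The group $\H_2(\Gamma_{g,n})$ was computed for $g\geq4$, and in low genus for $n\leq1$, by Harer, Pitsch, Korkmaz--Stipsicz and Sakasai; see \cite{Kor,Pit,KS,Sak}. We have not found the cases $g\leq2$ with general $n$ in the literature. We use Pitsch's method for $n=1$, and then add points by an argument modelled on the winding number functions of Humphries--Johnson \cite{HJ}. This gives an upper bound, which is attained by Stiefel--Whitney classes. Such classes were used for $\M_2$ and $\M_3$ in \cite{DP1,DP3}. In genus one we need in addition classes which depend on four marked points.

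Theorem~\ref{thm:tame} then follows from the Leray spectral sequence. For Theorem~\ref{thm:main} we must decide which classes extend over a prime $p$ that is not invertible. In \cite{AM} this is done by evaluating Hilbert symbols on chosen $p$-adic elliptic curves. We restrict instead to the deformation space of a totally degenerate curve, where each of the tori above computes an iterated residue. The first residue is a character which is unramified even in characteristic $p$. Abhyankar's lemma then forces the second residue to vanish.

\paragraph{Conventions.}
Cohomology of schemes and stacks is \'etale, and homology of groups is integral unless coefficients are shown. We write ${}_\ell G$ for the $\ell$-primary torsion of an abelian group $G$ and $G[N]$ for its $N$-torsion. We abbreviate $\M_{g,n}$ to $\M$. It is the complement of a relative normal crossings divisor in the smooth proper Deligne--Mumford stack $\Mbar$ over $\ZZ$, and its geometric fibers are irreducible \cite{DM,Knu}.

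\section{Brauer classes, residues, and ramification}

We first collect the standard facts that we need.

\begin{proposition}\label{prop:facts}
\begin{enumerate}
\item[\rm(i)] On a regular noetherian Deligne--Mumford stack, $\H^2(-,\Gm)$ is torsion. Restriction to a dense open substack is injective, and it is bijective if the complement has codimension at least $2$.
\item[\rm(ii)] Let $X$ be a regular integral noetherian scheme with function field $K$. A class in $\Br(K)$ or in $\H^1(K,\QQ/\ZZ)$ extends to $X$ if and only if it extends to each local ring of dimension one. The extension is unique.
\item[\rm(iii)] Let $O$ be a henselian discrete valuation ring with uniformizer $t$ and residue field $F$ of characteristic $0$. Each $\alpha\in\Br(O[\frac1t])$ is uniquely of the form $\beta+(\chi,t)$ with $\beta\in\Br(O)$ and $\chi\in\H^1(O,\QQ/\ZZ)=\H^1(F,\QQ/\ZZ)$.
\item[\rm(iv)] Let $B$ be a regular local ring of residue characteristic $p$. Let $t_1,\dots,t_m$ be part of a regular system of parameters, with every $B/(t_i)$ of characteristic $0$. Then $\H^1(B,\QQ_p/\ZZ_p)=\H^1(B[1/t_1\cdots t_m],\QQ_p/\ZZ_p)$.
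\end{enumerate}
\end{proposition}

\begin{proof}
For (i) and (ii), see \cite[Proposition 2.5]{AM}, \cite[Section 6]{Ces} and \cite[Proposition 2.2]{BI}; for characters use Zariski--Nagata purity. Part (iii) is Witt's theorem. Part (iv) is Abhyankar's lemma \cite[XIII.5.2]{SGA1}: any cover is tame along the $t_i$, and so its ramification indices are prime to $p$.
\end{proof}

The character $\chi$ in (iii) is the residue $\partial_t\alpha$. For a ring which is not henselian it is defined by passing to the henselization. The next result says that a residue taken in characteristic $0$ remains unramified in positive characteristic. The idea of killing a residue on a root stack and recovering it on the residual gerbe is familiar from \cite{Lie}; we work on a chart of that stack.

\begin{proposition}\label{prop:residue}
Let $A$ be a regular noetherian domain and let $0\neq t\in A$ be such that $B=A/(t)$ is a regular domain of characteristic $0$. For every $\alpha\in\Br(A[\frac1t])$, the residue $\partial_t\alpha$ lies in $\H^1(B,\QQ/\ZZ)$.
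\end{proposition}

\begin{proof}
Let $F$ be the fraction field of $B$ and let $N$ be the order of $\chi=\partial_t\alpha$. Set
\[
A'=A[u^{\pm1},s]/(t-us^N).
\]
This ring is free over $A[u^{\pm1}]$, so $s$ is not a zero divisor. Both $A'[\frac1s]=A[\frac1t][s^{\pm1}]$ and $A'/(s)=B[u^{\pm1}]$ are regular domains, so $A'$ is a regular domain.

Write $\alpha=\beta+(\chi,t)$ over the henselization of $A_{(t)}$. Over the henselization of $A'_{(s)}$ this becomes $\beta+(\chi,u)$, which is unramified. Hence $\alpha$ extends to $A'$. Restrict it to $s=0$ and subtract its value at $u=1$. We find that $(\chi,u)\in\Br(F[u^{\pm1}])$ extends to $B[u^{\pm1}]$.

Let $O$ be the strict henselization of $B$ at a prime of height one, with uniformizer $\pi$ and residue field $k$. By Proposition~\ref{prop:facts}(ii), it suffices to show that $\chi$ vanishes on $O[\frac1\pi]$. Suppose it does not. After replacing $\chi$ by a multiple, it defines an extension $L$ of $O[\frac1\pi]$ of prime degree $\ell$, and $(\chi,u)$ still extends to $O[u]_{(\pi)}$.

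If $\ell$ is invertible in $k$, then $L$ is generated by $\pi^{1/\ell}$. The tame residue of $(\chi,u)$ at $\pi$ is then a nontrivial power of $u$ in $k(u)^\times/\ell$, a contradiction.

Suppose that $\ell=\operatorname{char}k$, and let $O'$ be the strict henselization of $O[u]_{(\pi)}$. The valuation ring $O_L$ is free of rank $\ell$ over $O$, and its residue field $k_L$ is purely inseparable over $k$. Since $O'$ is ind-smooth over $O$, the ring $O_L\otimes_OO'$ is a discrete valuation ring whose residue field is separable algebraic over $k_L(u)$. As $\Br(O')=0$, the element $u$ is the norm of an element $z$ of its fraction field, and $z$ is necessarily a unit. Modulo $\pi$, multiplication by $z$ has the single eigenvalue $\bar z$, because the residue extension is purely inseparable. Thus $u=\bar z^{\,\ell}$. But $u$ is not an $\ell$th power in a separable algebraic extension of $k_L(u)$.
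\end{proof}

\section{The second homology of the mapping class group}\label{sec:top}

Let $\Sigma$ be a closed oriented surface of genus $g$ with $n$ marked points, and let $\Gamma=\Gamma_{g,n}$ be its pure mapping class group. A curve on $\Sigma$ is a simple closed curve avoiding the marked points, and $T_a$ is the Dehn twist about $a$. The group $\H_1(\Gamma)$ is cyclic of order $d$, generated by any nonseparating twist \cite[Section 5]{Kor}. With constant torsion coefficients, the cohomology of $\M_\CC$ is that of $\Gamma$.

Let $P\subseteq\Pic(\M)$ be zero if $g=1$, the span of the cotangent line bundles $\psi_1,\dots,\psi_n$ if $g=2$, and the span of $\lambda,\psi_1,\dots,\psi_n$ if $g\geq3$. It is free on these classes and maps isomorphically onto $\Pic(\M_\CC)/\text{torsion}$; see \cite{AC} and \cite[Theorem B]{FV}. Let $\rho=\rho_{g,n}$ be its rank. The Kummer sequence gives
\begin{equation}\label{eq:kummer}
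0\to P\otimes\QQ/\ZZ\to\H^2(\M_\CC,\mu_\infty)=\Hom(\H_2(\Gamma),\mu_\infty)\to\Br'(\M_\CC)\to0.
\end{equation}
In particular, the finitely generated group $\H_2(\Gamma)$ has rank at least $\rho$.

Commuting elements $x,y\in\Gamma$ define an abelian cycle $\{x,y\}\in\H_2(\Gamma)$, the image of the fundamental class of $\ZZ^2$. This symbol is alternating, additive in each variable, and invariant under conjugation. The class of a central extension evaluates on $\{x,y\}$ to the commutator of lifts of $x$ and $y$. For disjoint curves we write $\{a,b\}=\{T_a,T_b\}$.

\begin{definition}
Let $\Ab_{g,n}\subseteq\H_2(\Gamma_{g,n})$ be the subgroup generated by the cycles $\{a,b\}$, where $a$ and $b$ are disjoint and each is nonseparating.
\end{definition}

\begin{lemma}\label{lem:ab}
The group $\Ab_{g,n}$ is an $\FF_2$-vector space of dimension at most $r$.
\end{lemma}

\begin{proof}
Given $a$ and $b$ as in the definition, there is a curve $c$ meeting each of them once. The twists $T_a,T_c,T_b$ satisfy the relations of the braid group on four strands, in which the half twist conjugates the first and third generators into each other. Hence $\{a,b\}=\{b,a\}=-\{a,b\}$.

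All nonseparating curves lie in one orbit, so we may fix $a$. Let $\Gamma'$ be the pure mapping class group of $\Sigma$ cut along $a$. Then $h(x)=\{T_a,x\}$ is a homomorphism $\Gamma'\to\H_2(\Gamma)$. It kills both boundary twists, since they map to $T_a$. If $g\geq2$, it therefore factors through $\H_1(\Gamma_{g-1,n+2})$, which is cyclic, and zero for $g\geq4$. This proves the lemma for $g\geq2$.

For $g=1$ the cut surface is an annulus. Cap one boundary component by a disc with a marked point labelled $0$. Then $h$ factors through the first homology of the pure braid group on the strands $0,\dots,n$. This is free on classes $e_{ij}$, and the twist about a curve enclosing the set $J$ has class $\sum_{i<j\in J}e_{ij}$. Put $u_{ij}=h(e_{ij})$. A nonseparating curve $b$ disjoint from $a$ encloses $\{0\}\cup I$ for some $I\subseteq\{1,\dots,n\}$, and
\[
\{a,b\}=v(I):=\sum_{i\in I}u_{0i}+\sum_{i<j\in I}u_{ij}.
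\]
It follows that all $u_{ij}$ lie in $\Ab_{1,n}$ and are killed by $2$.

The orbit of $(a,b)$ depends only on the unordered partition $\{I,I^c\}$, so $v(I)=v(I^c)$. Taking $I=\emptyset$ and $I=\{1\}$ gives $\sum_{j\geq2}u_{1j}=0$. Moreover, $\Ab_{1,n}$ is generated by the $v(I)$ with $1\notin I$. It is therefore generated by the $\binom n2$ elements $u_{0i}$ with $i\geq2$ and $u_{ij}$ with $2\leq i<j$.

Finally, let $c$ be a curve disjoint from $a$ which bounds a disc containing all $n$ marked points. Both $T_a$ and $T_c$ come from the mapping class group of the complementary one-holed torus. This is the braid group on three strands, whose second homology vanishes. Hence $0=\{a,c\}=\sum_{1\leq i<j}u_{ij}$, and so $\sum_{2\leq i<j}u_{ij}=0$. For $n\geq3$ this eliminates one generator.
\end{proof}

\begin{proposition}\label{prop:generation}
If $n\geq1$, then $\H_2(\Gamma_{g,n})/\Ab_{g,n}$ is free of rank $\rho_{g,n}$.
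\end{proposition}

\begin{proof}
The quotient has rank at least $\rho$, so it suffices to generate it by $\rho$ elements. We use induction on $n$.

Let $n=1$. Wajnryb's presentation (\cite{Waj}, \cite[Section 4]{Kor}) of the mapping class group of a surface with one boundary component has $m$ nonseparating twists as generators, with $m=2g+1$ for $g\geq2$. For $g=1$ we use the braid group, with $m=2$. The relators are commutators of disjoint twists, $m-1$ braid relators, and $\rho$ further relators: none for $g=1$, one for $g=2$, and two for $g\geq3$. Killing the boundary twist gives a presentation $\Gamma_{g,1}=F/N$ with $F$ free.

By Hopf's formula, $\H_2(\Gamma_{g,1})$ is the kernel of $N/[F,N]\to\H_1(F)=\ZZ^m$. The commutator relators represent elements of $\Ab_{g,1}$. Modulo these, $N/[F,N]$ is generated by $m+\rho$ elements. Its image in $\ZZ^m$ is free of rank $m$, since $\H_1(\Gamma_{g,1})$ is finite. So the kernel is generated by $\rho$ elements modulo $\Ab_{g,1}$.

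For the inductive step, consider the Birman sequence
\[
1\to\pi\to\Gamma_{g,n+1}\to\Gamma_{g,n}\to1,
\]
where $\pi$ is the fundamental group of the complement of the $n$ marked points. Put $H=\H_1(\pi)$. Since $\pi$ is free, the Hochschild--Serre spectral sequence gives an exact sequence
\[
\H_1(\Gamma_{g,n},H)\to\H_2(\Gamma_{g,n+1})\to\H_2(\Gamma_{g,n}).
\]
The second map takes $\Ab_{g,n+1}$ onto $\Ab_{g,n}$.

Let $a$ and $b$ be disjoint nonseparating curves, with $b$ oriented. Then $T_a\otimes[b]$ is a cycle for $\H_1(\Gamma_{g,n},H)$. Put the new marked point on $b$. Pushing it around $b$ gives $T_{b'}T_{b''}^{-1}$, where $b'$ and $b''$ are parallel to $b$ on its two sides. By naturality of the spectral sequence for the homomorphism $\ZZ^2\to\Gamma_{g,n+1}$ defined by $T_a$ and this element, $T_a\otimes[b]$ maps to $\pm(\{a,b'\}-\{a,b''\})\in\Ab_{g,n+1}$. Let $W$ be the quotient of $\H_1(\Gamma_{g,n},H)$ by all these cycles. It is now enough to show that $W$ is zero for $g=1$ and cyclic for $g\geq2$.

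An element of $\Hom(W,\QQ/\ZZ)$ is represented by a crossed homomorphism
\[
f\colon\Gamma_{g,n}\to\Hom(H,\QQ/\ZZ)
\]
with $f(T_a)([b])=0$ for all $a,b$ as above. For fixed oriented $a$, the classes $[b]$ span the kernel of the intersection map $H\to\ZZ$, $x\mapsto a\cdot x$. (The loop around a marked point is a difference of two such classes.) Hence $f(T_a)(x)=(a\cdot x)\varphi(a)$ for some $\varphi(a)\in\QQ/\ZZ$. Adding the coboundary of $\eta\in\Hom(H,\QQ/\ZZ)$ changes $\varphi(a)$ by $\pm\eta([a])$.

We use the Humphries generators of $\Gamma_{g,n}$; see \cite[Section 4.4]{FM} and \cite[Section 2]{LP}. They are the twists about the following nonseparating curves: a chain of $2g$ curves, $n-1$ curves parallel to an end of the chain and separated by marked points, and one more curve if $g\geq2$. The first $2g+n-1$ curves form a basis of $H$. Thus each class has a unique representative for which $\varphi$ vanishes on them. If $g=1$, this representative is zero. If $g\geq2$, it is determined by the value of $\varphi$ on the last curve. Then $\Hom(W,\QQ/\ZZ)$ embeds in $\QQ/\ZZ$, so the finitely generated group $W$ is cyclic.
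\end{proof}

\begin{corollary}\label{cor:complex}
The group $\H_2(\Gamma)$ has rank $\rho$. Its torsion subgroup $T$ has order at most $2^r$ and contains $\Ab_{g,n}$, with equality if $n\geq1$. Restriction to $T$ gives $\Br'(\M_\CC)\cong\Hom(T,\mu_\infty)$.
\end{corollary}

\begin{proof}
For $n\geq1$, the first two assertions were just proved. For $n=0$, the group $\H_2(\Gamma)$ is $\ZZ/2$ if $g=2$, is $\ZZ$ or $\ZZ\oplus\ZZ/2$ if $g=3$, and is $\ZZ$ if $g\geq4$; see \cite{KS} and \cite[Section 6]{Kor}. Since the rank is $\rho$, the subgroup $P\otimes\QQ/\ZZ$ in \eqref{eq:kummer} is the maximal divisible subgroup, which is the annihilator of $T$.
\end{proof}

\section{The $2$-torsion classes over $\ZZf2$}

We now construct $r$ classes in $\H^2(\M_{\ZZf2},\mu_2)$. If $G$ is a finite subgroup of a real orthogonal group, its preimage in the Pin group is a central extension by $\{\pm1\}$. Every $G$-torsor on a $\ZZf2$-stack therefore has a class in $\H^2(-,\mu_2)$, which we call its Pin class.

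We recall some facts about the root system $E_7$ \cite[VI, \S4, Exercise 3]{Bou}. The rotation subgroup of its Weyl group is $\Sp_6(\FF_2)\subseteq\mathrm{SO}(7)$. The $63$ pairs of roots $\pm e$ correspond to the nonzero vectors of $\FF_2^6$, compatibly with the pairings modulo $2$. The transvection attached to $\pm e$ is $-s_e$, where $s_e$ is the reflection in $e$. We embed $\Sp_4(\FF_2)$ in $\Sp_6(\FF_2)$ in the standard way.

\begin{lemma}\label{lem:spin}
For $g\in\{2,3\}$, the Pin class $\sigma$ of the $\Sp_{2g}(\FF_2)$-torsor of level $2$ structures on $\M_{\ZZf2}$ is nonzero on $\Ab_{g,n}$.
\end{lemma}

\begin{proof}
Choose disjoint curves $a,b$ with connected complement. Their classes modulo $2$ are distinct, nonzero and orthogonal, so they correspond to orthogonal roots. Take an orthonormal basis $e_1,\dots,e_7$ with $e_1,e_2$ proportional to these roots. The images of $T_a$ and $T_b$ lift to $e_2e_3\cdots e_7$ and $e_1e_3\cdots e_7$ in the Clifford algebra, and these elements anticommute.
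\end{proof}

Now let $g=1$, and let $(E,P_1,\dots,P_n)$ be the universal curve over $\M_{\ZZf2}$. For $j\geq2$, let $Z_j\subseteq E$ be the fixed locus of the involution $\iota_j(P)=P_1+P_j-P$. It is an $E[2]$-torsor, disjoint from $P_1$ and $P_j$. Being finite \'etale of degree $4$, it defines a torsor under $S_4\subseteq\mathrm O(4)$. Let $\alpha_j$ be its Pin class.

\begin{lemma}\label{lem:alpha}
The classes $\alpha_2,\dots,\alpha_n$ are linearly independent in $\Br'(\M_{1,n,\CC})$.
\end{lemma}

\begin{proof}
First let $n=2$. Take the curve $w^2=(x^2-u)((x-1)^2-v)$ over $\CC(u,v)$, marked by its two points at infinity. Then $Z_2$ is given by $w=0$ and has Galois group $\langle(1\,2),(3\,4)\rangle$. The lifts of these two transpositions anticommute. So $\alpha_2$ pulls back to the quaternion class $(u,v)$, up to the classes $(u,u)$ and $(v,v)$, which vanish over $\CC(u,v)$. Hence $\alpha_2\neq0$. By Corollary~\ref{cor:complex}, it is nonzero on the generator $\{a,b\}$ of $\Ab_{1,2}$, where $a\cup b$ separates the two points.

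In general, $\alpha_k$ is pulled back along the map which remembers only $P_1$ and $P_k$. Let $a$ and $b_j$ bound an annulus containing only the $j$th marked point. Then $\alpha_k$ is nonzero on $\{a,b_j\}$ exactly when $k=j$.
\end{proof}

For $n\leq3$ we have now found $r$ classes. For $n\geq4$ we use the Hasse--Witt invariant $w_2(\langle a_1,\dots,a_4\rangle)=\sum_{i<j}(a_i,a_j)$ of a quadratic form $\phi$ of rank $4$. Expanding the symbols shows that
\begin{equation}\label{eq:scaling}
w_2(c\phi)=w_2(\phi)+(c,\det\phi).
\end{equation}

\begin{construction}
Let $n\geq4$. The locus of curves with nontrivial automorphisms is quasi-finite over $\M_{1,1}$. So $\M_{\ZZf2}$ is a scheme outside a closed substack of codimension at least $2$. Let $K$ be its function field, and choose a nonzero invariant differential $\omega$ on $E_K$. For $2\leq j<k\leq n$, let $x_{jk}$ be the function with
\[
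\operatorname{div}(x_{jk})=P_k+\iota_j(P_k)-P_1-P_j,\qquad\operatorname{Res}_{P_1}(x_{jk}\,\omega)=1.
\]
Write $Z_{j,K}=\Spec L_j$, and let $\theta_{jk}\in L_j^\times$ be the restriction of $x_{jk}$. Define
\[
\phi_{jk}(z)=\Tr_{L_j/K}(\theta_{jk}z^2),\qquad\gamma_{jk}=w_2(\phi_{jk})+w_2(\phi_{23})\in\Br(K)[2].
\]
\end{construction}

\begin{lemma}\label{lem:gamma}
The classes $\gamma_{jk}$ do not depend on $\omega$, and they extend to $\M_{\ZZf2}$. The $\gamma_{jk}$ with $(j,k)\neq(2,3)$, together with the $\alpha_j$, are linearly independent in $\Br'(\M_\CC)$.
\end{lemma}

\begin{proof}
We first show that $\det\phi_{jk}=\Delta$ modulo squares. This determinant is the product of the discriminant of $L_j$ and the norm of $\theta_{jk}$. Translations of $\FF_2^2$ are even permutations, so $Z_j$ has the same discriminant as $E[2]$, namely $\Delta$. Since $P_1$ is rational, $E_K$ has an equation $w^2=F(x_{jk})$ with $F$ monic of degree $4$. The norm of $\theta_{jk}$ is then $F(0)=w(P_k)^2$.

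Changing $\omega$ multiplies all $\theta_{jk}$ by one scalar $c$. By \eqref{eq:scaling}, this adds $(c,\Delta)$ to both terms of $\gamma_{jk}$, which is therefore unchanged.

Next, let $O$ be a discrete valuation ring containing $\frac12$, with fraction field containing $K$. Suppose that $E$ extends smoothly over $O$, that $P_1,P_j,P_k$ remain disjoint, and that $\omega$ generates the invariant differentials. The formula for $\operatorname{div}(x_{jk})$ then holds on $E_O$. As $\iota_j$ is the identity on $Z_j$, the divisor of $\theta_{jk}$ on $Z_{j,O}$ is twice the restriction of $P_k$. So $\theta_{jk}$ is a unit times a square. It follows that $\phi_{jk}$ has a unimodular model over $O$, and that $w_2(\phi_{jk})$ is unramified. At each point of codimension one of $\M_{\ZZf2}$ we may choose such an $\omega$. Proposition~\ref{prop:facts}(i) and (ii) now show that $\gamma_{jk}$ extends.

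To prove independence, view $\M_\CC$ as an open substack of the $(n-1)$-fold fiber power of the universal elliptic curve. Let $O$ be the local ring at the generic point of the divisor $D_{jk}$ where $P_j=P_k$, with $2\leq j<k$. Choose a generator $\omega$ over $O$. All $\alpha_i$ are unramified on $O$. By the previous paragraph, so are the $w_2(\phi_{j'k'})$ with $(j',k')\neq(j,k)$.

Choose $x\in\H^0(E_O,\OO(P_1+P_j))$ with $\operatorname{Res}_{P_1}(x\omega)=1$. Then $c=x(P_k)$ has valuation $-1$, and
\[
\theta_{jk}=-c\,(1-c^{-1}x|_{Z_j}),
\]
where the second factor is a unit. By \eqref{eq:scaling}, the residue of $w_2(\phi_{jk})$ is the square class of $\Delta$ on $D_{jk}$. This class is nontrivial, since $\sqrt\Delta$ defines a connected cover of $\M_{1,1,\CC}$ and $D_{jk}\to\M_{1,1,\CC}$ is smooth with connected fibers. Thus, for $(j,k)\neq(2,3)$, the residue along $D_{jk}$ detects the coefficient of $\gamma_{jk}$ in a linear relation. Lemma~\ref{lem:alpha} completes the proof.
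\end{proof}

\begin{definition}
Let $Q_{g,n}\subseteq\H^2(\M_{\ZZf2},\mu_2)$ be zero for $g\geq4$ and the span of $\sigma$ for $g=2,3$. For $g=1$, let it be the span of the $\alpha_j$ and, if $n\geq4$, of chosen lifts of the $\gamma_{jk}$ with $(j,k)\neq(2,3)$.
\end{definition}

\begin{theorem}\label{thm:geometric}
We have $\H_2(\Gamma_{g,n})\cong\ZZ^\rho\oplus(\ZZ/2)^r$, with torsion subgroup $\Ab_{g,n}$. The maps
\[
Q_{g,n}\to\Br'(\M_\CC)\to\Hom(\Ab_{g,n},\mu_2)
\]
are isomorphisms.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:spin}, \ref{lem:alpha} and \ref{lem:gamma}, the $r$ generators of $Q_{g,n}$ are independent in $\Br'(\M_\CC)$. So the bound in Corollary~\ref{cor:complex} is attained. For $n=0$, the equality $T=\Ab_{g,n}$ follows from that bound and Lemma~\ref{lem:spin}.
\end{proof}

In particular, we may identify $Q_{g,n}$ with its image in $\Br'(\M_{\ZZf2})$.

\section{The $\ell$-primary torsion in $\Br(\M_S)$ for $\ell$ invertible}

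The map $\M_S\to S$ need not have a section. The following lemma serves as a substitute.

\begin{lemma}\label{lem:multisection}
There are a number field $F$ and a morphism $\Spec\OO_F\to\M$. Hence the kernel of $\Br'(S)\to\Br'(\M_S)$ is killed by $[F:\QQ]$ for every $S$.
\end{lemma}

\begin{proof}
For large $N$, the stack $\M_{g,N}$ is a quasi-projective scheme, smooth and surjective over $\ZZ$ with geometrically irreducible fibers. By Rumely's theorem \cite{MB}, such a scheme has a point over the ring of integers of some number field. Forgetting points gives the morphism. The second claim follows by restriction and transfer along $S_{\OO_F}\to S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Consider $f\colon\M_{\ZZf\ell}\to\Spec\ZZf\ell$. The sheaves $\R^if_*\mu_{\ell^m}$ are locally constant, and their formation commutes with arbitrary base change. For the complement of a relative normal crossings divisor in a smooth proper scheme, this is proved in \cite[Th.\ finitude, Appendice]{SGA45}. The same proof applies to $j\colon\M\to\Mbar$. Indeed, local acyclicity of $\R j_*\mu_{\ell^m}$ and its compatibility with base change are \'etale local statements. Both are preserved by pushforward to the proper coarse space, because locally this is a finite pushforward followed by the cohomology of a finite group.

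Put $\mu=\mu_{\ell^\infty}$, and let $e$ be the $\ell$-part of $d$. Let $\delta\in\H^1(\M_{\ZZf\ell},\mu_e)$ be the torsor of $e$th roots of $\Delta$. Over $\CC$, it sends a nonseparating twist to a primitive $e$th root of unity, since $\Delta$ has a simple zero along the corresponding boundary divisor. Our global classes define maps from constant sheaves
\[
\ZZ/e\to\R^1f_*\mu,\qquad(P\otimes\QQ_\ell/\ZZ_\ell)\oplus{}_\ell Q_{g,n}\to\R^2f_*\mu.
\]
They are isomorphisms at the point $\Spec\CC$, by \eqref{eq:kummer} and Theorem~\ref{thm:geometric}. They are therefore isomorphisms everywhere, and remain so over $S$. Also $f_*\mu=\mu$.

Since $S$ is connected, all sections of $\R^1$ and $\R^2$ in the Leray spectral sequence of $\M_S\to S$ lift to global classes. Cup product with $\delta$ lifts the term $\H^1(S,\ZZ/e)$. Hence
\[
\H^2(\M_S,\mu)=\H^2(S,\mu)\oplus(P\otimes\QQ_\ell/\ZZ_\ell)\oplus\H^1(S,\ZZ/e)\oplus{}_\ell Q_{g,n}.
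\]
The group ${}_\ell\!\Br'(\M_S)$ is the quotient of this by $D=\Pic(\M_S)\otimes\QQ_\ell/\ZZ_\ell$. As $D$ is divisible, it lies in the first two summands. It contains $D_0=(\Pic(S)\oplus P)\otimes\QQ_\ell/\ZZ_\ell$. Thus the map in the theorem is surjective, and its kernel $D/D_0$ is a divisible subgroup of ${}_\ell\!\Br'(S)$. By Lemma~\ref{lem:multisection}, the kernel has finite exponent, so it vanishes.
\end{proof}

\section{The ramification of the $p$-primary torsion}

Fix a pants decomposition $a_1,\dots,a_m$ of $\Sigma$, where $m=3g-3+n$. Gluing copies of $(\mathbb P^1,0,1,\infty)$ according to its dual graph gives a stable pointed curve over $\ZZ$. The universal deformation of this curve is a morphism
\begin{equation}\label{eq:chart}
\Spec\ZZ[[t_1,\dots,t_m]]\to\Mbar,
\end{equation}
where $t_i$ smooths the $i$th node \cite{DM,Knu}. The preimage of $\M$ is the locus where $t_1\cdots t_m$ is invertible.

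\begin{lemma}\label{lem:corner}
Let $\Omega$ be an algebraically closed field of characteristic $0$. The pullback of $q\in Q_{g,n}$ to $\Omega[[t_1,\dots,t_m]][1/t_1\cdots t_m]$ is $\sum_{i<j}\epsilon_{ij}\,(t_i)\cup(t_j)$, where $\epsilon_{ij}\in\ZZ/2$ is the value of $q$ on $\{a_i,a_j\}$.
\end{lemma}

\begin{proof}
By purity, the cohomology of this ring modulo $2$ is the exterior algebra on the Kummer classes $(t_i)$. The same holds with the strict henselization of $\Mbar_\Omega$ in place of the completion. So the coefficients do not depend on $\Omega$, and by the comparison theorem they can be computed on a product of punctured discs in $\M_\CC$. There the loop around $t_i=0$ maps to $T_{a_i}$. The coefficient of $(t_i)\cup(t_j)$ is thus the value on $\{a_i,a_j\}$.
\end{proof}

\begin{proposition}\label{prop:extension}
Let $R$ be a discrete valuation ring with fraction field $K$ of characteristic $0$ and residue characteristic $p$. Let $\beta\in{}_p\!\Br(K)$, $\chi\in{}_p\H^1(K,\ZZ/d)$ and $q\in{}_pQ_{g,n}$. If $\beta+(\chi,\Delta)+q$ extends to a class $\alpha\in\Br'(\M_R)$, then $q=0$, and both $\chi$ and $\beta$ extend to $R$.
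\end{proposition}

\begin{proof}
Choose a pants decomposition with $a_1$ nonseparating, and set
\[
A=R[[t_1,\dots,t_m]],\qquad B=R[[t_2,\dots,t_m]].
\]
Pull $\alpha$ back to $A[1/t_1\cdots t_m]$ by \eqref{eq:chart}, and put $\xi=\partial_{t_1}\alpha$. Apply Proposition~\ref{prop:residue} to the ring $A[1/t_2\cdots t_m]$, and then Proposition~\ref{prop:facts}(iv). We obtain
\[
\xi\in\H^1(B[1/t_2\cdots t_m],\QQ_p/\ZZ_p)=\H^1(B,\QQ_p/\ZZ_p).
\]

Let $\Omega$ be an algebraic closure of $K$. The character $\xi$ vanishes on the strictly henselian ring $\Omega[[t_2,\dots,t_m]]$. On the other hand, $\alpha$ becomes $q$ over $\Omega$. The residue along $t_1$ is compatible with $A\to\Omega[[t_1,\dots,t_m]]$, since $t_1$ remains a uniformizer. Lemma~\ref{lem:corner} therefore gives $\sum_{j\geq2}\epsilon_{1j}(t_j)=0$, so $q$ vanishes on every $\{a_1,a_j\}$. Any two disjoint non-isotopic nonseparating curves are part of a pants decomposition. Hence $q$ vanishes on $\Ab_{g,n}$, and $q=0$ by Theorem~\ref{thm:geometric}.

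If $g\geq3$, then $\chi=0$. Otherwise, trivialize $\lambda$ over $A$. Since $\Delta$ has valuation one along $t_1$, we have $\xi=\chi$ on $B[\frac1p]$. Restricting $\xi$ to $t_2=\dots=t_m=0$ extends $\chi$ to $R$.

It follows that the pullback of $\beta=\alpha-(\chi,\Delta)$ extends to $A[1/t_1\cdots t_m]$. It is also defined on $A[\frac1p]$. These two open sets contain all primes of height one, so it extends to $A$. Setting all $t_i=0$ extends $\beta$ to $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat one prime $p$ at a time. By Theorem~\ref{thm:tame}, we may assume that $p$ is not invertible on $S$. The open subscheme $S'=S[\frac1p]$ is connected and dense. The groups $\Br'(S)$, $\H^1(S,\ZZ/d)$ and $\Br'(\M_S)$ inject into the corresponding groups for $S'$. Theorem~\ref{thm:tame} for $S'$ thus shows that
\[
{}_p\!\Br'(S)\oplus{}_p\H^1(S,\ZZ/d)\to{}_p\!\Br'(\M_S)
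\]
is injective. It also shows that every class in the target restricts to some $\beta+(\chi,\Delta)+q$ over $S'$.

The complement of $S'$ is a nonempty divisor. Apply Proposition~\ref{prop:extension} at each of its generic points. This gives $q=0$, and Proposition~\ref{prop:facts}(ii) extends $\beta$ and $\chi$ to $S$.
\end{proof}

\begin{remark}\label{rem:azumaya}
By a lemma of Gabber, a class in $\Br'$ lies in $\Br$ if it does so on a finite locally free cover; and $\Br=\Br'$ for schemes with an ample line bundle (see \cite[Section 2]{AM}). Level structures therefore show that $\Br(\M_R)=\Br'(\M_R)$ whenever some prime is invertible in the ring $R$. In particular, $Q_{g,n}$ consists of classes of Azumaya algebras. The same is true of the classes $(\chi,\Delta)$, which vanish on a finite \'etale cover. By Lemma~\ref{lem:multisection}, a class in $\Br'(S)$ lies in $\Br(S)$ if its pullback lies in $\Br(\M_S)$. So Theorems~\ref{thm:main} and \ref{thm:tame} hold for $\Br$ as well.
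\end{remark}

\section{The Brauer group of $\M_{1,n}$ in characteristic $p$}

In this section, $R$ is a regular noetherian domain of characteristic $p$ with fraction field $K$, and $\kappa=\max(|R|,\aleph_0)$. The next lemma adapts to stacks the divisibility theorem of Knus--Ojanguren--Saltman \cite{KOS} and their study of polynomial rings.

\begin{lemma}\label{lem:divisible}
Let $\Y$ be a smooth, separated, geometrically irreducible Deligne--Mumford stack of finite type over $\FF_p$. Suppose that it is tame and generically a scheme, and that its coarse space is affine of dimension at least $2$. Then
\[
{}_p\!\Br'(\Y_R)\cong(\QQ_p/\ZZ_p)^{\oplus\kappa}\qquad\text{and}\qquad\H^3(\Y_R,\Gm)[p]=0.
\]
\end{lemma}

\begin{proof}
By Popescu's theorem, $R$ is a filtered colimit of smooth $\FF_p$-algebras. We thus have exact sequences of \'etale sheaves on $\Y_R$ (see \cite[III.4]{Milne})
\[
0\to\Gm\xrightarrow{p}\Gm\to\nu\to0,\qquad0\to\nu\to Z^1\xrightarrow{1-C}\Omega^1\to0.
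\]
Here differentials are taken over $\FF_p$, the sheaf $Z^1$ consists of the closed forms, and $C$ is the Cartier operator. The sheaf $Z^1$ is quasi-coherent when functions act through their $p$th powers. Quasi-coherent sheaves on $\Y_R$ have no higher cohomology, so $\H^2(\Y_R,\nu)=0$. Hence $\Br'(\Y_R)$ is $p$-divisible and $\H^3(\Y_R,\Gm)[p]=0$. The rank of ${}_p\!\Br'(\Y_R)$ is at most $\kappa$, as this group embeds in the Brauer group of a field of cardinality $\kappa$.

For the lower bound, first take $\Y=\AA^2$ with coordinates $x,y$. By the two sequences, each form $f(x)\,dy$ with $f\in R[x]$ defines a class in $\Br(\AA^2_R)[p]$. Suppose that $p\nmid\deg f$ and that the class vanishes over $\overline K$. Since $\Pic(\AA^2_{\overline K})=0$, we can write $f\,dy=(1-C)\zeta$ with $\zeta$ closed. The operator $C$ lowers degrees, so the top homogeneous part of $f\,dy$ is that of $\zeta$. It is therefore closed, a contradiction. The polynomials all of whose exponents are prime to $p$ thus give $\kappa$ distinct classes.

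In general, Noether normalization gives a dominant map $\Y\to\AA^2$. Its generic fiber has a point over a finite extension of $K(x,y)$. By restriction and transfer, the kernel of $\Br(\AA^2_R)\to\Br'(\Y_R)$ is killed by some integer $N\geq1$. The image of $D={}_p\!\Br(\AA^2_R)$ therefore surjects onto $D/D[N]\cong D$, and so has rank $\kappa$.
\end{proof}

\begin{remark}\label{rem:genus2}
The last paragraph uses only a dominant map to $\AA^2$. Such a map exists for $\M_{2,n}$, since the coarse space of $\M_2$ is affine \cite{Igusa}. Hence $\Br(\M_{2,n,R})$ contains $(\QQ_p/\ZZ_p)^{\oplus\kappa}$, even when $R$ is an algebraically closed field.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:charp}]
The stack $\M_{1,n,\FF_p}$ is affine over $\M_{1,1,\FF_p}$, so its coarse space is affine. It is generically a scheme, as $n\geq2$. An automorphism of order $p$ of an elliptic curve exists only for $p\leq3$. If $p=3$, the curve is supersingular and the fixed points are $3$-torsion, so only the origin is fixed. If $p=2$, the automorphism is $-1$ and has at most two fixed points. So the stack is tame unless $p=n=2$, and Lemma~\ref{lem:divisible} applies in all other cases.

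Let $p=n=2$. Put $P_1$ at infinity and $P_2$ at $(0,0)$ on
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x.
\]
The remaining coordinate changes are the scalings and the maps $y\mapsto y+sx$. The latter fix $a_1,a_3$ and send $(a_2,a_4)$ to $(a_2+sa_1+s^2,\,a_4+sa_3)$. They also fix $b=a_4^2+a_1a_3a_4+a_2a_3^2$, and we have $\Delta=a_1^4b+a_1^3a_3^3+a_3^4$. This gives a morphism
\[
c\colon\M_{1,2,\FF_2}\to\Y=\big[\Spec\FF_2[a_1,a_3,b,\Delta^{-1}]/\Gm\big],
\]
where the weights are $1,3,8$. The open sets $a_1\neq0$ and $a_3\neq0$ cover $\Y$, so its stabilizers lie in $\mu_3$. Over $a_3\neq0$ we can normalize $a_4=0$, and $c$ is an isomorphism there. In particular, $\Y$ satisfies the hypotheses of Lemma~\ref{lem:divisible}.

Over $a_1\neq0$, normalize $a_1=1$ and $a_2=0$. After base change to $R$, the map $c$ becomes
\[
\big[\Spec R[a_3,a_4,\Delta^{-1}]/C_2\big]\to\Spec R[a_3,b,\Delta^{-1}],\qquad b=a_4^2+a_3a_4,
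\]
where $C_2$ acts by $a_4\mapsto a_4+a_3$. Thus $c_*\Gm=\Gm$, and the higher direct images are supported on $a_3=0$. If $O$ is a strict local ring of the target on this divisor, the stalk of $\R^ic_*\Gm$ is $\H^i(C_2,O[a_4]^\times)$.

This stalk vanishes for $i=1$. Indeed, by Hilbert's Theorem 90 a cocycle is the coboundary of a rational function $w$ with invariant divisor. The extension is \'etale outside $a_3=0$, and $a_3$ remains prime in $O[a_4]$. So this divisor is pulled back from the factorial ring $O$, and $w$ can be chosen to be a unit.

The sheaf $\R^2c_*\Gm$ is the sheaf of units modulo norms, and is killed by $2$. Since $\H^3(\Y_R,\Gm)[2]=0$, the Leray spectral sequence gives an exact sequence
\[
0\to{}_2\!\Br'(\Y_R)\to{}_2\!\Br'(\M_{1,2,R})\to\H^0(\Y_R,\R^2c_*\Gm)\to0.
\]
It splits because the first term is divisible. The middle term has cardinality at most $\kappa$, so it remains to find $\kappa$ elements in the last term.

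For $f\in R[b]$, the function $1+a_3f$ is a unit near $a_3=0$, and so defines a section of $\R^2c_*\Gm$. Let $O$ be the strict local ring at the generic point of this divisor. The norm of $u+va_4$, for $u,v\in O$, is $u^2+a_3uv+bv^2$. Suppose that it is congruent to $1$ modulo $a_3$. As $b$ is not a square in the residue field, $u\equiv1$ and $v\equiv0$ modulo $a_3$. The norm is then congruent to $1$ modulo $a_3^2$. Hence distinct polynomials $f$ give distinct sections.
\end{proof}

\end{document}
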